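\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Asymmetric inclusion processes with infinitely many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct the asymmetric inclusion process on $\Z^d$ out of equilibrium, and prove that it is unique among processes whose configurations grow at most linearly in space. In dimension one we allow any finite-range jump law and any initial configuration with bounded Ces\`aro means. In arbitrary dimension we assume that the jump law is asymmetric along a single vector, and the initial configuration may grow like $|x|^\gamma$ for any $\gamma<1$. For $\gamma=1$ the process can explode.
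\end{abstract}

\section{Introduction}

The inclusion process first appeared in the work of Giardin\`a, Kurchan and Redig \cite{GKR}, as the dual of a model of heat conduction. Each site $x$ holds a number $\eta(x)$ of particles, and one of them moves to $y$ at rate $p(y-x)\,\eta(x)(\alpha+\eta(y))$. Thus the particles perform random walks and are also drawn towards each other. The asymmetric process was introduced by Grosskinsky, Redig and Vafayi \cite{GrRV}. For us the set of sites is $\Z^d$ and $p$ is a jump law of finite range.

When there are infinitely many particles, it is not clear that these rules define a process. The constructions of Liggett \cite{L} and Andjel \cite{A} for the zero-range process require Lipschitz rates. Superlinear rates were treated by Bal\'azs, Rassoul-Agha, Sepp\"al\"ainen and Sethuraman \cite{BRSS} and by Andjel, Armend\'ariz and Jara \cite{AAJ}, for systems that preserve the order of configurations. The inclusion process has quadratic rates and does not preserve this order \cite{GiRV}. If $p$ is symmetric, self-duality closes the equations for the moments and leads to a construction; see \cite{GiRV} and the discussion in \cite{G}. Otherwise the moments of order $k$ are driven by those of order $k+1$. The best result we know for asymmetric $p$ is due to Gabriel \cite{G}, who obtains a stationary nearest neighbour process on $\Z$ as a limit of periodic systems. He makes no claim about uniqueness or about deterministic initial configurations, and he records well-posedness on $\Z$ as an open problem.

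We solve this problem for every finite-range jump law. We also construct the process in every dimension when the asymmetry is carried by a single vector, as it is for nearest neighbour jumps in a field along a coordinate axis. For the remaining jump laws in dimension $d\ge2$ we prove uniqueness, but existence only in equilibrium.

Both constructions reduce to showing that configurations grow at most linearly in space. The reduction uses an iteration of the kind employed by Lanford, Lebowitz and Lieb \cite{LLL} for anharmonic crystals. In dimension one we obtain the growth bound by showing that $M$ particles cannot travel together faster than about $M/\log M$. The functional behind this estimate resembles the one Bony \cite{B} used for discrete Boltzmann equations, and the passage from each scale to the next is in the spirit of Dobrushin and Fritz \cite{DF}. In higher dimensions we observe that the part of the generator which raises the degree of a polynomial is the vector field of the Volterra lattice. That system is completely integrable, by results of Kac and van Moerbeke \cite{KM} and Manakov \cite{M}, and its conserved quantities serve as Lyapunov functions for the particle system. For deterministic integrable lattices with growing initial data we refer to Kotani, Xu and Zhang \cite{KXZ} and the works cited there.

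\section{Notation and results}\label{sec:results}

Let $X=\N_0^{\Z^d}$, with the product topology, and let $X_f$ be the set of configurations with finitely many particles. We write $|x|$ for the supremum norm on $\Z^d$ and $\Lambda_n=\{x:|x|\le n\}$. A function on $X$ is local if it depends on finitely many coordinates. The letter $C$ denotes finite constants whose value may change from line to line.

Fix $\alpha>0$, an integer $r\ge1$, and a probability $p$ on $\Z^d$ supported on $\Lambda_r\setminus\{0\}$. The formal generator of the inclusion process is
\begin{equation}\label{gen}
Lf(\eta)=\sum_{x,y}c_{x,y}(\eta)\big(f(\eta^{x,y})-f(\eta)\big),\qquad
c_{x,y}(\eta)=p(y-x)\,\eta(x)\big(\alpha+\eta(y)\big),
\end{equation}
where $\eta^{x,y}$ is obtained from $\eta$ by moving a particle from $x$ to $y$. All our processes take values in $X$ and have right continuous coordinates with left limits. Such a process solves the \emph{martingale problem} if
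\begin{equation}\label{mart}
M^f_t=f(\eta_t)-f(\eta_0)-\int_0^tLf(\eta_s)\,ds
\end{equation}
is a local martingale for every bounded local $f$.

\medskip
\emph{Graphical representation.} Consider a probability space with a filtration $(\mathcal F_t)$ satisfying the usual conditions. Let $N_{x,y}$, $x,y\in\Z^d$, be independent Poisson processes of intensity one on $(0,\infty)^2$, the first coordinate being time. We require that their atoms up to time $t$ be $\mathcal F_t$-measurable and that the later ones be independent of $\mathcal F_t$. For an adapted process $(\eta_t)$ put
\begin{equation}\label{J}
J_{x,y}(t)=N_{x,y}\big\{(s,v):\ s\le t,\ v\le c_{x,y}(\eta_{s-})\big\}.
\end{equation}
We call $(\eta_t)$ a \emph{solution} if a.s., for every $x$,
\begin{equation}\label{eq}
\eta_t(x)=\eta_0(x)+\sum_y\big(J_{y,x}(t)-J_{x,y}(t)\big),\qquad t\ge0.
\end{equation}
In that case \eqref{mart} is a local martingale for every local $f$. A solution is \emph{strong} if it is adapted to the augmented filtration generated by $\eta_0$ and the Poisson processes. For $\zeta\in X_f$ we denote by $(\zeta_t)$ the strong solution that stays in $X_f$; it is a Markov chain with bounded rates. Finally, let
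\[
\|\eta\|=\sup_x\frac{\eta(x)}{1+|x|},
\]
and say that a process is \emph{tempered} if $\sup_{t\le T}\|\eta_t\|<\infty$ a.s.\ for every $T$.

\medskip
Our first result holds for all $d$ and $p$.

\begin{theorem}\label{t:unique}\textbf{Uniqueness}
\begin{itemize}
\item[i)] Two tempered solutions with the same filtration, Poisson processes and initial configuration coincide a.s.
\item[ii)] If there is a strong tempered solution with initial law $\mu$, then every tempered solution of the martingale problem with initial law $\mu$ has the same law as that solution.
\end{itemize}
\end{theorem}

We say that processes $(\eta^n_t)$ \emph{converge locally} to $(\eta_t)$ if
\[
\lim_{n\to\infty}P\big(\eta^n_t(x)=\eta_t(x)\text{ for all }t\le T\big)=1\qquad\text{for all }x\in\Z^d,\ T>0.
\]
The inclusion process is \emph{well posed} on a Borel set $Y\subset X$ if the following hold for each $\eta\in Y$.
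\begin{itemize}
\item[a)] There is a strong tempered solution $(\eta_t)$ with $\eta_0=\eta$, and a.s.\ $\eta_t\in Y$ for all $t$.
\item[b)] If $\zeta^n\in X_f$, $\zeta^n\le\eta$ and $\zeta^n\to\eta$ coordinatewise, then $(\zeta^n_t)$ converges locally to $(\eta_t)$.
\item[c)] The law $P^\eta$ of $(\eta_t)$ is the only tempered solution of the martingale problem started from $\eta$, and the family $(P^\eta)_{\eta\in Y}$ is Markov.
\end{itemize}

In dimension one we use the state space of configurations with bounded Ces\`aro means, as \cite{AAJ} does for the zero-range process:
\[
Y_1=\Big\{\eta\in\N_0^{\Z}:\ \sup_{R\ge1}\frac1R\sum_{|x|\le R}\eta(x)<\infty\Big\}.
\]

\begin{theorem}\label{t:one}
Let $d=1$ and let $p$ be any finite-range jump law.
\begin{itemize}
\item[i)] The inclusion process is well posed on $Y_1$.
\item[ii)] If the law of $\eta_0$ is translation invariant and $E[\eta_0(0)]<\infty$, then $\eta_0\in Y_1$ a.s. For every $t$, the law of $\eta_t$ is translation invariant and $E[\eta_t(0)]=E[\eta_0(0)]$.
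\end{itemize}
\end{theorem}

In general dimension we assume that, for some $u\in\Z^d\setminus\{0\}$,
\begin{equation}\label{H}
p(z)=p(-z)\qquad\text{for all }z\notin\{u,-u\}.
\end{equation}
There is no restriction on $p(u)$ and $p(-u)$, so every nearest neighbour law on $\Z$ satisfies \eqref{H}. The state space is now
\[
Y_2=\Big\{\eta\in X:\ \sum_x\Big(\frac{\eta(x)}{1+|x|}\Big)^k<\infty\text{ for some }k\in\N\Big\}.
\]

\begin{theorem}\label{t:dir}
Let $d\ge1$ and assume \eqref{H}.
\begin{itemize}
\item[i)] The inclusion process is well posed on $Y_2$.
\item[ii)] Suppose that $\eta_0(x)\le c(1+|x|)^\gamma$ for all $x$, with constants $c<\infty$ and $0\le\gamma<1$. Then $\eta_0\in Y_2$ and $\sup_{t\le T}\|\eta_t\|$ has finite moments of all orders. For every local $f$ of polynomial growth, $M^f$ is a martingale and the forward equation holds:
\begin{equation}\label{forward}
\frac d{dt}E[f(\eta_t)]=E[Lf(\eta_t)].
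\end{equation}
\item[iii)] If the law of $\eta_0$ is translation invariant and $E[\eta_0(0)^d]<\infty$, then $\eta_0\in Y_2$ a.s. For every $t$, the law of $\eta_t$ is translation invariant and $E[\eta_t(0)]=E[\eta_0(0)]$. Moreover, for each $k\in\N$ there is $C=C(k,\alpha,p)$ such that
\begin{equation}\label{moments}
E[\eta_t(0)^k]\le Ce^{Ct}\,E[\eta_0(0)^k].
\end{equation}
\end{itemize}
\end{theorem}

For i.i.d.\ initial configurations the moment assumption in iii) is necessary for a tempered solution to exist, since by the Borel--Cantelli lemmas it is equivalent to $\|\eta_0\|<\infty$ a.s. The condition $\gamma<1$ in ii) cannot be dropped either, even if we give up temperedness.

\begin{proposition}\label{p:expl}\textbf{Explosion}\\
Let $d=1$, $p(1)=1$ and $\alpha=2$. Let $\eta_0(x)=8|x|$ for $x<0$ and $\eta_0(x)=0$ for $x\ge0$. Then there is no solution on the time interval $[0,1]$.
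\end{proposition}

Finally, for $0<\phi<1$ let $\nu_\phi$ be the product measure with marginals
\[
\nu_\phi(\eta(x)=m)=(1-\phi)^\alpha\,\frac{\Gamma(\alpha+m)}{m!\,\Gamma(\alpha)}\,\phi^m,\qquad m\in\N_0 .
\]
The next theorem extends the stationary construction of \cite{G} to all $d$ and $p$, and shows that the martingale problem characterises it.

\begin{theorem}\label{t:inv}\textbf{Invariant measures}\\
For every $d$, $p$ and $\phi$ there is a strong tempered solution with initial law $\nu_\phi$, and it is a stationary Markov process. Every solution of the martingale problem whose distribution at each time is $\nu_\phi$ has the law of this process.
\end{theorem}

In \S\ref{sec:crit} we prove Theorems \ref{t:unique} and \ref{t:inv}, and reduce well-posedness to an estimate on finite systems. In \S\ref{sec:one} we establish this estimate in dimension one and prove Theorem \ref{t:one}. In \S\ref{sec:dir} we establish it under \eqref{H}, and prove Theorem \ref{t:dir} and Proposition \ref{p:expl}. Some open problems are listed in \S\ref{sec:open}.

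\section{Tempered solutions}\label{sec:crit}

In this section $d$ and $p$ are arbitrary. Let $\eta_0$ be an $\mathcal F_0$-measurable configuration. A sequence of adapted processes $(\eta^n_t)$ is an \emph{approximating sequence} for $\eta_0$ if
\begin{itemize}
\item[(A1)] for each $x$ there is $n(x)$ such that, for $n\ge n(x)$, we have $\eta^n_0(x)=\eta_0(x)$ and $(\eta^n_t)$ satisfies \eqref{eq} at the site $x$;
\item[(A2)] for each $T$, the random variables $\sup_{t\le T}\|\eta^n_t\|$, $n\ge1$, are tight.
\end{itemize}

\begin{lemma}\label{l:stab}\textbf{Stability}\\
Every approximating sequence for $\eta_0$ converges locally to a tempered solution started from $\eta_0$. Any two such sequences have the same limit.
\end{lemma}

Before the proof we note a consequence of local convergence. Suppose that $F:X\to[0,\infty]$ is the supremum of countably many local functions, as $\|\cdot\|$ is. If $(\eta^n_t)$ converges locally to $(\eta_t)$, then
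\begin{equation}\label{fatou}
P\Big(\sup_{t\le T}F(\eta_t)>K\Big)\le\liminf_{n\to\infty}P\Big(\sup_{t\le T}F(\eta^n_t)>K\Big).
\end{equation}
Indeed, there is equality when $F$ is local, and in general $F$ is an increasing limit of local functions.

\begin{proof}[Proof of Lemma \ref{l:stab}]
Let $(\eta^n_t)$ and $(\xi^n_t)$ be two approximating sequences. Fix $K$ and define
\[
\tau_n=\inf\{t:\|\eta^n_t\|\vee\|\xi^n_t\|>K\},\qquad
\delta^n_x(t)=E\Big[\sup_{s\le t}|\eta^n_s(x)-\xi^n_s(x)|\,\one(s<\tau_n)\Big].
\]
Then $\delta^n_x(t)\le K(1+|x|)$. In this proof $C$ depends only on $K$, $\alpha$ and $p$. If $\|\eta\|\vee\|\xi\|\le K$, then
\[
|c_{x,y}(\eta)-c_{x,y}(\xi)|+|c_{y,x}(\eta)-c_{y,x}(\xi)|
\le C(1+|x|)\big(|\eta(x)-\xi(x)|+|\eta(y)-\xi(y)|\big),
\]
and the left side vanishes when $|x-y|>r$.

For large $n$, (A1) shows that $|\eta^n_s(x)-\xi^n_s(x)|$ is at most the number of atoms of $N_{x,y}$ and $N_{y,x}$, $y\in\Z^d$, that have been counted in \eqref{J} by exactly one of the two processes up to time $s$. Such atoms arrive at a rate equal to the difference of the jump rates. Hence
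\[
\delta^n_x(t)\le C(1+|x|)\int_0^t\max_{|y-x|\le r}\delta^n_y(s)\,ds .
\]
Put $\Delta_j(t)=\limsup_n\max_{|x|\le jr}\delta^n_x(t)$, which is non-decreasing in $t$. By the reverse Fatou lemma,
\[
\Delta_j(t)\le C(j+1),\qquad \Delta_j(t)\le C(j+1)\int_0^t\Delta_{j+1}(s)\,ds .
\]
Suppose that $\Delta_j(t_0)=0$ for all $j$, as is the case for $t_0=0$. Applying the second inequality $m$ times and then the first, we get for $t\ge t_0$
\[
\Delta_j(t)\le C^{m+1}(t-t_0)^m\,\frac{(j+m+1)!}{j!\,m!}.
\]
For fixed $j$ the fraction is a polynomial in $m$. Letting $m\to\infty$ gives $\Delta_j(t)=0$ for all $j$ and all $t\le t_0+1/(2C)$. By induction every $\Delta_j$ vanishes identically. The coordinates are integers, so
\[
\limsup_nP\big(\eta^n_t(x)\ne\xi^n_t(x)\text{ for some }t\le T\big)\le\sup_nP(\tau_n\le T).
\]
By (A2) the right side tends to $0$ as $K\to\infty$, and therefore the left side is $0$. In particular the two sequences cannot have different limits.

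Now apply this to two arbitrary subsequences of $(\eta^n_t)$. We find that the probability that $\eta^n(x)$ and $\eta^m(x)$ differ somewhere on $[0,T]$ tends to $0$ as $n,m\to\infty$. A diagonal argument and the Borel--Cantelli lemma give a subsequence along which a.s., for every $x$ and $T$, the path of $\eta^n(x)$ on $[0,T]$ is eventually independent of $n$. Call the limit $(\eta_t)$; the whole sequence converges locally to it. It satisfies \eqref{eq}, because the equation at each site involves only finitely many coordinates. It is tempered by (A2) and \eqref{fatou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
A tempered solution, repeated for every $n$, is an approximating sequence. So i) follows from Lemma \ref{l:stab}.

For ii), let $(\eta_t)$ solve the martingale problem. Take distinct $a,a'\in\N_0^{\Lambda_n}$ and let $f_a,f_{a'}$ be the indicators that the restriction to $\Lambda_n$ equals $a$, respectively $a'$. The number of transitions of this restriction from $a$ to $a'$ up to time $t$ is $\int_0^tf_a(\eta_{s-})\,df_{a'}(\eta_s)$. By \eqref{mart} its compensator is
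\[
\int_0^tf_a(\eta_s)\sum_{x,y}c_{x,y}(\eta_s)f_{a'}(\eta_s^{x,y})\,ds .
\]
A transition whose compensator vanishes a.s.\ never occurs. Since $n$ is arbitrary, it follows that a.s., whenever a coordinate changes, the whole configuration changes by the jump of a single particle. Summing over $a$, we also see that the process $J_{x,y}$ counting the jumps from $x$ to $y$ has intensity $c_{x,y}(\eta_{t-})$. These counting processes satisfy \eqref{eq} and have no common jump times.

We use the following case of the representation theorem for point processes \cite[Chapter II, Theorem 7.4]{IW}. Let $J_i$ be countably many counting processes without common jump times, with locally bounded predictable intensities $\lambda_i$. Then an extension of the filtered space carries independent Poisson processes $N_i$ such that $J_i(t)=N_i\{(s,v):s\le t,\ v\le\lambda_i(s)\}$.

Thus $(\eta_t)$ is a solution in the sense of \S\ref{sec:results}. If it is tempered, then by i) it coincides with the strong solution built from $\eta_0$ and these Poisson processes.
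\end{proof}

\subsection{A criterion for well-posedness}

\begin{proposition}\label{p:crit}
Let $Y\subset X$ be a Borel set. Suppose that for each $\eta\in Y$ there is a function $F\ge\|\cdot\|$, the supremum of countably many local functions, such that $\{F<\infty\}\subset Y$ and
\begin{equation}\label{apriori}
\lim_{K\to\infty}\ \sup_{\zeta\in X_f,\ \zeta\le\eta}P\Big(\sup_{t\le T}F(\zeta_t)>K\Big)=0\qquad\text{for all }T.
\end{equation}
Then the inclusion process is well posed on $Y$. Moreover, there is a strong tempered solution for any initial law carried by $Y$. If that law is translation invariant, so is the law of the process.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:crit}]
By \eqref{apriori}, every sequence $(\zeta^n_t)$ as in b) is an approximating sequence for $\eta$. Lemma \ref{l:stab} gives a strong tempered solution and proves b). By \eqref{fatou}, $\sup_{t\le T}F(\eta_t)<\infty$ a.s., which completes a). The uniqueness in c) is Theorem \ref{t:unique} ii).

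Next let $\eta_0\in Y$ be random and $\mathcal F_0$-measurable. Consider the finite systems started from $\eta_0\one_{\Lambda_n}$. They satisfy (A2), by \eqref{apriori} and dominated convergence, so they converge locally to a strong tempered solution. Passing to the limit in their conditional laws shows that $\eta\mapsto P^\eta$ is measurable, and that the conditional law of this solution given $\mathcal F_0$ is $P^{\eta_0}$.

Fix $s\ge0$. The process $(\eta_{s+t})_{t\ge0}$ is a tempered solution for the filtration $(\mathcal F_{s+t})$ and the time-shifted Poisson processes, and it starts from $\eta_s\in Y$. By Theorem \ref{t:unique} i) it is the solution of the previous paragraph. Its conditional law given $\mathcal F_s$ is therefore $P^{\eta_s}$, which is the Markov property.

Finally, a spatial translate of a tempered solution is a tempered solution of the martingale problem. So the last assertion follows from Theorem \ref{t:unique} ii).
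\end{proof}

\subsection{Proof of Theorem \ref{t:inv}}

Let $\eta_0$ have law $\nu_\phi$ and let $n>r$. Let $(\eta^n_t)$ be the inclusion process on $\Lambda_n$ with periodic boundary conditions, started from the restriction of $\eta_0$ and extended by zero outside $\Lambda_n$. We use $N_{x,x+z}$ for its jumps from $x\in\Lambda_n$ with displacement $z$. Then \eqref{eq} holds for $|x|\le n-r$, which gives (A1). On a finite set with a doubly stochastic jump kernel, the homogeneous product measures with the marginals of $\nu_\phi$ are invariant for the inclusion process; see \cite{GrRV} and \cite[Theorem 2.1]{CG}. Hence $(\eta^n_t)$ is stationary.

Let $\rho$ be the density of $\nu_\phi$ and $m\in\N_0$. To exceed $m$, a coordinate must either start above $m$ or jump from $m$ to $m+1$. Computing the expected number of such jumps, we get
\begin{equation}\label{eqtail}
P\Big(\sup_{t\le T}\eta^n_t(x)>m\Big)\le\nu_\phi(\eta(0)>m)+T\rho\,(\alpha+m)\,\nu_\phi(\eta(0)=m).
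\end{equation}
The right side decays exponentially in $m$. Taking $m=K(1+|x|)$ with $K\in\N$ and summing over $x$ proves (A2). By Lemma \ref{l:stab} the periodic systems converge locally to a strong tempered solution, which inherits their stationarity. The Markov property follows as in Proposition \ref{p:crit}, with periodic systems in place of truncated ones.

Now take any solution of the martingale problem with law $\nu_\phi$ at each time. The proof of Theorem \ref{t:unique} identified its jump intensities without using temperedness, so it also satisfies \eqref{eqtail}. It is therefore tempered, and Theorem \ref{t:unique} ii) applies.\qed

\section{Dimension 1, finite-range transitions}\label{sec:one}

In this section $d=1$. For positive integers $b$ and $R$ let
\[
S_b(\eta)=\sum_{|x|\le b}\eta(x),\qquad \Phi_R(\eta)=\sum_{b=R}^{2R-1}S_b(\eta).
\]
The increments of $\Phi_R$ measure the total inward displacement of the particles within the region $R\le|x|\le2R$. If the number of particles there is of order $R$, their total jump rate can be of order $R^2$. Such a rate could in principle carry them across the region in bounded time. The next lemma shows that the net displacement is smaller by a factor $\log R$.

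\begin{lemma}\label{l:transport}\textbf{Slow transport}\\
For every $A\ge1$ and $T>0$ there is $C=C(A,T,\alpha,p)$ with the following property. Let $(\eta_t)$ be any solution, let $R\ge\max(2r,2^8)$, and put $\sigma=\inf\{t:S_{4R}(\eta_t)>AR\}$. Then
\[
P\Big(\sup_{t\le T\wedge\sigma}|\Phi_R(\eta_t)-\Phi_R(\eta_0)|>\frac{CR^2}{\log R}\Big)\le\frac CR .
\]
\end{lemma}

We first deduce the theorem and then prove the lemma.

\subsection{Proof of Theorem \ref{t:one}}

We apply Proposition \ref{p:crit} with $F=\sup_{R\in\N}S_R/R$. Clearly $\{F<\infty\}=Y_1$, and $F\ge\|\cdot\|$ because $\eta(x)\le S_{|x|+1}(\eta)$.

Let $\eta\in Y_1$, let $\rho=F(\eta)\vee1$, and take $\zeta\in X_f$ with $\zeta\le\eta$. For a large integer $j_0$ define
\[
\tau=\inf\big\{t:\ S_{2^j}(\zeta_t)>3\rho\,2^j\text{ for some }j\ge j_0\big\}.
\]
Suppose that $\tau\le T$. The chain makes finitely many jumps in bounded time, so $S_R(\zeta_\tau)>3\rho R$ for some $R=2^j$ with $j\ge j_0$. Then
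\[
\Phi_R(\zeta_\tau)-\Phi_R(\zeta_0)\ge R\,S_R(\zeta_\tau)-R\,S_{2R}(\eta)>\rho R^2 .
\]
On the other hand $S_{4R}(\zeta_t)\le12\rho R$ for $t<\tau$. Hence $\tau\le\sigma$, where $\sigma$ is the stopping time of Lemma \ref{l:transport} for this $R$ and $A=12\rho$. Once $j_0$ is so large that the lemma applies and $C/\log2^{j_0}<\rho$, we obtain
\[
P(\tau\le T)\le\sum_{j\ge j_0}C2^{-j},
\]
uniformly in $\zeta$. On $\{\tau>T\}$ we have $F(\zeta_t)\le3\rho\,2^{j_0}$ for all $t\le T$. This proves \eqref{apriori}, and hence i).

We turn to ii). The ergodic theorem gives $\eta_0\in Y_1$ a.s., and Proposition \ref{p:crit} gives the translation invariance. Fix $t$. By the ergodic theorem for non-negative variables, $S_b(\eta_t)/(2b+1)$ converges a.s.\ to a variable $D_t\in[0,\infty]$ with $E[D_t]=E[\eta_t(0)]$. Since $\sum_{b=R}^{2R-1}(2b+1)=3R^2$,
\[
\frac{\Phi_R(\eta_t)}{3R^2}\longrightarrow D_t\qquad\text{a.s.}
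\]
Let $A\in\N$. On the event $\{\sup_{s\le t}F(\eta_s)\le A/4\}$ we have $\sigma\ge t$ for every $R$. By Lemma \ref{l:transport} and the Borel--Cantelli lemma, a.s.\ on this event $\Phi_R(\eta_t)-\Phi_R(\eta_0)=o(R^2)$ along $R=2^j$. The union of these events over $A$ has probability one, by \eqref{apriori} and \eqref{fatou}. Thus $D_t=D_0$ a.s., and taking expectations completes the proof.\qed

\subsection{Proof of Lemma \ref{l:transport}}

Particles cross a sparsely occupied block slowly, and filling such a block takes a logarithmic number of doublings of its mass. To exploit this we keep in $\Phi_R$ only those $b$ for which there are few particles near $\pm b$.

Let $K=R^{1/8}\ge2$. For $R\le b<2R$ define
\[
I_b=\{x:\ b-r\le|x|\le b+r\},\qquad \widetilde I_b=\{x:\ b-2r\le|x|\le b+2r\},
\]
and let $m_b\le\widetilde m_b$ be the numbers of particles in these sets. Put
\[
\psi(m)=\begin{cases}1,&m\le K,\\ 2-\log m/\log K,&K\le m\le K^2,\\ 0,&m\ge K^2,\end{cases}
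\qquad\quad G=\sum_{b=R}^{2R-1}\psi(m_b)\,S_b .
\]
The derivative of $\psi$ at $s$ vanishes for $s<K$ and is bounded by $1/(s\log K)$ in absolute value for $s>K$. If $s\ge K$ and $s\ge m-1$, then $s\ge(K+m)/4$. Therefore
\begin{equation}\label{psi}
|\psi(m\pm1)-\psi(m)|\le\frac4{(K+m)\log K}.
\end{equation}

Let $\eta$ be a configuration with $S_{4R}(\eta)\le2AR$. The sets $\widetilde I_b$ lie in $[-4R,4R]$, and each site belongs to at most $4r+1$ of them. So $\sum_b\widetilde m_b\le CR$, and at most $CR/K$ indices have $m_b>K$. As $S_b\le2AR$ for every $b$ under consideration,
\begin{equation}\label{GPhi}
0\le\Phi_R(\eta)-G(\eta)\le CR^2/K .
\end{equation}

Two kinds of jumps can change the term $\psi(m_b)S_b$.
\begin{enumerate}
\item A jump that changes $S_b$ has both ends in $I_b$, so it leaves $m_b$ fixed. It changes the term by $\psi(m_b)\le1$, and this is zero unless $m_b\le K^2$. The total rate of these jumps is at most $m_b(\alpha+m_b)$.
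\item A jump that changes $m_b$ has one end in $I_b$ and the other in $\widetilde I_b\setminus I_b$, so it leaves $S_b$ fixed. By \eqref{psi} it changes the term by at most $8AR/((K+m_b)\log K)$. The total rate of these jumps is at most
\[
m_b(\alpha+\widetilde m_b)+\widetilde m_b(\alpha+m_b)\le2(\alpha+m_b)\,\widetilde m_b .
\]
\end{enumerate}
We multiply the rates by the sizes of the changes and sum over $b$. Since $(\alpha+m_b)/(K+m_b)\le\alpha+1$, the result is
\begin{equation}\label{var}
\sum_{x,y}c_{x,y}(\eta)\,|G(\eta^{x,y})-G(\eta)|\le CRK^4+\frac{CR}{\log K}\sum_b\widetilde m_b\le\frac{CR^2}{\log R}.
\end{equation}
A single jump affects a bounded number of indices $b$. Hence, whenever $c_{x,y}(\eta)>0$,
\begin{equation}\label{jump}
|G(\eta^{x,y})-G(\eta)|\le CR/K .
\end{equation}

On $\{\sigma=0\}$ there is nothing to prove. Otherwise $S_{4R}(\eta_t)\le AR+1\le2AR$ for all $t\le\sigma$, so the estimates above apply up to time $\sigma$. By \eqref{var}, $\int_0^{T\wedge\sigma}|LG(\eta_s)|\,ds\le CR^2/\log R$. By \eqref{var} and \eqref{jump}, the predictable quadratic variation of $M^G$ at time $T\wedge\sigma$ is at most $CR^3/K$. Doob's inequality now gives
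\[
P\Big(\sup_{t\le T\wedge\sigma}|M^G_t|>\frac{R^2}{\log R}\Big)\le\frac{C\log^2R}{RK}\le\frac CR .
\]
This proves the lemma with $G$ in place of $\Phi_R$, and \eqref{GPhi} transfers it to $\Phi_R$.\qed

\begin{remark}
Lemma \ref{l:transport} uses only an upper bound on the rates, and Lemma \ref{l:stab} only a bound on their differences. So Theorems \ref{t:unique} and \ref{t:one} hold, with the same proofs, for rates $p(y-x)\,c(\eta(x),\eta(y))$ such that $0\le c(m,n)\le Cm(1+n)$ and
\[
|c(m,n)-c(m',n')|\le C(1+m+n+m'+n')\big(|m-m'|+|n-n'|\big).
\]
No invariant measure needs to be known.
\end{remark}

\section{Any dimension, asymmetry along one vector}\label{sec:dir}

In this section we assume \eqref{H}. In general $L$ maps a polynomial of degree $k$ to one of degree $k+1$. The first lemma provides a polynomial that dominates $\eta(0)^k$ and for which the terms of degree $k+1$ form a discrete gradient. For a local function $h$ we write $h_x(\eta)=h(\eta(x+\cdot))$.

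\begin{lemma}\label{l:lax}\textbf{Approximate conservation laws}\\
For every $k\in\N$ there are constants $\ell$, $C$ and polynomials $h,g,q$ in the variables $\eta(y)$, $y\in\Lambda_\ell$, such that
\begin{equation}\label{cons}
Lh_x=g_x-g_{x+2u}+q_x,\qquad x\in\Z^d,
\end{equation}
and, for all $\eta\in X$,
\begin{equation}\label{sizes}
h(\eta)\ge\eta(0)^k,\qquad h(\eta)+|q(\eta)|\le C\sum_{y\in\Lambda_\ell}\eta(y)^k,\qquad |g(\eta)|\le C\sum_{y\in\Lambda_\ell}\eta(y)^{k+1}.
\end{equation}
\end{lemma}

The second lemma turns this into estimates on finite systems. For $k\in\N$ and $R\ge1$ let
\[
Q_{k,R}(\eta)=\sum_x\Big(\frac{\eta(x)}{R+|x|}\Big)^k .
\]

\begin{lemma}\label{l:finite}
For every $k\in\N$ there is $C=C(k,\alpha,p)$ such that, for all $\zeta\in X_f$, $R\ge1$ and $T\ge0$,
\begin{align}
P\Big(\sup_{t\le T}Q_{k,R}(\zeta_t)\ge1\Big)&\le Ce^{CT}Q_{k,R}(\zeta),\label{weighted}\\
\sum_xE[\zeta_T(x)^k]&\le Ce^{CT}\sum_x\zeta(x)^k.\label{unweighted}
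\end{align}
\end{lemma}

The proofs of both lemmas are given in \S\ref{sub:lemmas}.

\subsection{Proof of Theorem \ref{t:dir}}

To prove i), let $\eta\in Y_2$ and choose $k$ with $Q_{k,1}(\eta)<\infty$. The function $F=Q_{k,1}^{1/k}$ is an increasing limit of local functions, $F\ge\|\cdot\|$, and $\{F<\infty\}\subset Y_2$. Since $R+|x|\le R(1+|x|)$, we have $F^k\le R^kQ_{k,R}$. So by \eqref{weighted}, for every $\zeta\in X_f$ with $\zeta\le\eta$,
\begin{equation}\label{tail}
P\Big(\sup_{t\le T}F(\zeta_t)>R\Big)\le Ce^{CT}Q_{k,R}(\eta).
\end{equation}
The right side tends to $0$ as $R\to\infty$, by dominated convergence. Proposition \ref{p:crit} now gives i).

Under the hypothesis of ii), for every $k$ with $k(1-\gamma)>d$,
\[
Q_{k,R}(\eta_0)\le c^k\sum_x(R+|x|)^{-k(1-\gamma)}\le CR^{\,d-k(1-\gamma)} .
\]
In particular $\eta_0\in Y_2$. By \eqref{tail} and \eqref{fatou}, $P(\sup_{t\le T}\|\eta_t\|>R)$ decays faster than any power of $R$. If $f$ is local and of polynomial growth, then so is $Lf$, and both $\sup_{t\le T}|f(\eta_t)|$ and $\sup_{t\le T}|Lf(\eta_t)|$ are integrable. The local martingale $M^f$ is therefore a martingale, and
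\[
E[f(\eta_t)]=E[f(\eta_0)]+\int_0^tE[Lf(\eta_s)]\,ds .
\]
At a fixed time a.s.\ no coordinate jumps. By dominated convergence the integrand is continuous, and \eqref{forward} follows.

We turn to iii). For $m\in\N_0$ we have $\sum_x\min\{1,m/(1+|x|)\}^{d+1}\le Cm^d$. Hence
\[
E\Big[\sum_x\min\Big\{1,\frac{\eta_0(x)}{1+|x|}\Big\}^{d+1}\Big]\le C\,E[\eta_0(0)^d]<\infty .
\]
The sum is a.s.\ finite, so only finitely many of its terms equal $1$, and $Q_{d+1,1}(\eta_0)<\infty$ a.s. Thus $\eta_0\in Y_2$ a.s., and the process is translation invariant by Proposition \ref{p:crit}.

For a finite set $\Lambda$, let $(\eta^\Lambda_t)$ be the finite system started from $\eta_0\one_\Lambda$. By translation invariance and \eqref{unweighted},
\[
\sum_{x\in\Lambda_n}E\big[\eta_t^{\Lambda_{2n}-x}(0)^k\big]
=\sum_{x\in\Lambda_n}E\big[\eta_t^{\Lambda_{2n}}(x)^k\big]
\le Ce^{Ct}\,|\Lambda_{2n}|\,E[\eta_0(0)^k].
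\]
So there is $x_n\in\Lambda_n$ whose term on the left is at most $2^dCe^{Ct}E[\eta_0(0)^k]$. The set $\Lambda_{2n}-x_n$ contains $\Lambda_n$. By property b), $\eta_t^{\Lambda_{2n}-x_n}(0)$ converges to $\eta_t(0)$ in probability, and Fatou's lemma gives \eqref{moments}.

It remains to show that the density is conserved. For $d=1$ this is Theorem \ref{t:one} ii), since both theorems produce the unique tempered solution. For $d\ge2$, \eqref{moments} with $k=2$ shows that each $J_{x,y}(t)$ is integrable. Translation invariance gives $E[J_{-z,0}(t)]=E[J_{0,z}(t)]$ for every $z$, and we conclude by taking expectations in \eqref{eq}.\qed

\subsection{Proof of Lemmas \ref{l:lax} and \ref{l:finite}}\label{sub:lemmas}

\begin{proof}[Proof of Lemma \ref{l:lax}]
Write $\partial_x$ for the derivative with respect to $\eta(x)$. The vector field of the Volterra lattice in the direction $u$ is the derivation
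\[
V=\sum_x\eta(x)\big(\eta(x+u)-\eta(x-u)\big)\partial_x .
\]
Let $h$ be a polynomial of degree $k$ in finitely many coordinates. By Taylor's formula, $h(\eta^{x,y})-h(\eta)$ equals $(\partial_y-\partial_x)h$ plus terms of degree at most $k-2$. Consequently, up to terms of degree at most $k$, the polynomial $Lh$ equals
\[
\sum_{x,y}p(y-x)\,\eta(x)\eta(y)\,(\partial_y-\partial_x)h
=\sum_x\eta(x)\,\partial_xh\sum_y\big(p(x-y)-p(y-x)\big)\eta(y).
\]
By \eqref{H} only $y=x\pm u$ contribute to the inner sum. With $\kappa=p(u)-p(-u)$ we obtain
\begin{equation}\label{top}
Lh=-\kappa Vh+q,
\end{equation}
where $q$ is a polynomial of degree at most $k$ in finitely many coordinates. It has no constant term, because $Lh$ and $Vh$ vanish at the empty configuration.

We choose $h$ by means of the Lax pair of the Volterra lattice \cite{KM,M}, in a form that is easy to check directly. Define matrices $\mathsf A$ and $\mathsf B$, indexed by $\Z^d$, whose only non-zero entries are
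\[
\mathsf A_{x,x+u}=1,\quad \mathsf A_{x,x-u}=\eta(x),\qquad
\mathsf B_{x,x+2u}=1,\quad \mathsf B_{x,x}=\beta(x):=\eta(x)+\eta(x+u).
\]
Row $x$ of $\mathsf{BA}-\mathsf{AB}$ can be non-zero only in the columns $x+3u$, $x+u$ and $x-u$, and
\begin{align*}
(\mathsf{BA}-\mathsf{AB})_{x,x+3u}&=1-1=0,\\
(\mathsf{BA}-\mathsf{AB})_{x,x+u}&=\eta(x+2u)+\beta(x)-\beta(x+u)-\eta(x)=0,\\
(\mathsf{BA}-\mathsf{AB})_{x,x-u}&=\eta(x)\big(\beta(x)-\beta(x-u)\big)=\eta(x)\big(\eta(x+u)-\eta(x-u)\big).
\end{align*}
This says that $V\mathsf A=\mathsf{BA}-\mathsf{AB}$, where $V$ acts on each entry. By the Leibniz rule, $V\mathsf A^{2k}=\mathsf B\mathsf A^{2k}-\mathsf A^{2k}\mathsf B$. On the diagonal the terms containing $\beta$ cancel, which leaves
\begin{equation}\label{lax}
V(\mathsf A^{2k})_{x,x}=(\mathsf A^{2k})_{x+2u,x}-(\mathsf A^{2k})_{x,x-2u}.
\end{equation}
Set $h_x=(\mathsf A^{2k})_{x,x}$ and $g_x=\kappa\,(\mathsf A^{2k})_{x,x-2u}$.

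An entry of $\mathsf A^{2k}$ is a sum over paths with $2k$ steps equal to $\pm u$. The weight of a path is the product of $\eta(y)$ over its steps from $y$ to $y-u$. So $h$ is homogeneous of degree $k$ with non-negative coefficients, and $g$ is homogeneous of degree $k+1$. Now \eqref{cons} follows from \eqref{top} and \eqref{lax}.

The path that alternates between $0$ and $-u$ has weight $\eta(0)^k$, which gives the first inequality in \eqref{sizes}. For the other two, note that a monomial of degree between $1$ and $j$ in non-negative integer variables is at most the $j$-th power of the largest variable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:finite}]
Let $w(x)=(R+|x|)^{-k}$ and define $H=\sum_xw(x)h_x$ on $X_f$. We have $R+|y|\le(1+|x-y|)(R+|x|)$, so the values of $w$ at sites a bounded distance apart are comparable. The mean value theorem then gives
\[
|w(x)-w(x-2u)|\le C(R+|x|)^{-k-1}.
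\]
Here and below the constants do not depend on $R\ge1$. By \eqref{sizes}, $Q_{k,R}\le H\le CQ_{k,R}$. By \eqref{cons}, summation by parts and \eqref{sizes},
\[
LH=\sum_x\big(w(x)-w(x-2u)\big)g_x+\sum_xw(x)q_x\le C\,(Q_{k+1,R}+Q_{k,R}).
\]
If $Q_{k,R}(\eta)<1$, then $\eta(x)<R+|x|$ for every $x$, and so $Q_{k+1,R}(\eta)\le Q_{k,R}(\eta)$. Therefore $LH\le CH$ on $\{Q_{k,R}<1\}$.

Let $\tau=\inf\{t:Q_{k,R}(\zeta_t)\ge1\}$. Both $H$ and the total jump rate are bounded on the configurations with a given number of particles. Hence $e^{-C(t\wedge\tau)}H(\zeta_{t\wedge\tau})$ is a supermartingale. As $H(\zeta_\tau)\ge1$ on $\{\tau\le T\}$,
\[
e^{-CT}P(\tau\le T)\le H(\zeta)\le CQ_{k,R}(\zeta),
\]
which is \eqref{weighted}.

For \eqref{unweighted} take $w\equiv1$. Then $H$ is comparable to $\sum_x\eta(x)^k$, and the gradient terms cancel exactly. So $LH\le CH$ on all of $X_f$, and Gronwall's lemma finishes the proof.
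\end{proof}

\subsection{Explosion from linear growth}

\begin{proof}[Proof of Proposition \ref{p:expl}]
Suppose that a solution exists on $[0,1]$. Summing \eqref{eq} gives, for each $m\in\Z$ and $t\le1$,
\begin{equation}\label{halfline}
\sum_{x\ge m}\eta_t(x)\le\sum_{x\ge m}\eta_0(x)+J_{m-1,m}(1)<\infty .
\end{equation}
So the total jump rate on each half-line $[m,\infty)$ is a.s.\ bounded on $[0,1]$, and only finitely many jumps take place there. It follows that \eqref{mart} is a local martingale for the function
\[
W_m(\eta)=\prod_{x\ge m}\frac1{1+\eta(x)} .
\]

If $x\ge m$ and $\eta(x)\ge1$, the jump from $x$ to $x+1$ contributes to $LW_m/W_m$ the amount
\[
\eta(x)\big(2+\eta(x+1)\big)\Big[\frac{1+\eta(x)}{\eta(x)}\cdot\frac{1+\eta(x+1)}{2+\eta(x+1)}-1\Big]=1+\eta(x+1)-\eta(x).
\]
If $\eta(x)=0$ the contribution is $0\le\eta(x+1)-\eta(x)$. The jump from $m-1$ to $m$ can only decrease $W_m$. Fix $n\ge1$ and let $U(\eta)$ be the number of occupied sites in $[-n,\infty)$. The differences telescope, so
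\begin{equation}\label{LW}
LW_m(\eta)\le\big(U(\eta)-\eta(m)\big)W_m(\eta),\qquad m\ge-n .
\end{equation}

We now move $m$ from $-n$ to $0$ at suitable stopping times. Let $\theta_{-n}=0$, and for $-n\le m<0$ define
\[
y_m(t)=\int_{\theta_m}^t\eta_s(m)\,ds,\qquad
\theta_{m+1}=\inf\big\{t\ge\theta_m:\ 1+\eta_t(m)\le(n+1)e^{y_m(t)}\big\}.
\]
For $\theta_m\le t<\theta_{m+1}$ we have $\eta_t(m)>(n+1)e^{y_m(t)}-1\ge ne^{y_m(t)}$. On this interval the positive function $e^{-y_m}$ starts at $1$ and decreases at a rate greater than $n$. Hence $\theta_{m+1}-\theta_m<1/n$, and $\theta_0<1$. By right continuity, the inequality defining $\theta_{m+1}$ holds at $t=\theta_{m+1}$. Since $W_{m+1}(\eta)=(1+\eta(m))W_m(\eta)$, this means that
\begin{equation}\label{move}
W_{m+1}(\eta_{\theta_{m+1}})\le(n+1)\,e^{y_m(\theta_{m+1})}\,W_m(\eta_{\theta_{m+1}}).
\end{equation}

Put $Z_m=W_m(\eta_{\theta_m})\exp\big(-\int_0^{\theta_m}U(\eta_s)\,ds\big)$. By \eqref{LW}, the process
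\[
W_m(\eta_t)\exp\Big(y_m(t)-\int_0^tU(\eta_s)\,ds\Big),\qquad t\ge\theta_m,
\]
is a non-negative local supermartingale. Optional stopping and \eqref{move} give $E[Z_{m+1}]\le(n+1)E[Z_m]$. Using $(n+1)^n\le e^nn!$, we conclude that
\[
E[Z_0]\le(n+1)^n\,W_{-n}(\eta_0)\le\frac{(n+1)^n}{8^n\,n!}\le\Big(\frac e8\Big)^n .
\]

Let $a\in\N_0$. On the event $\{J_{-1,0}(1)\le a\}$, \eqref{halfline} shows that $[0,\infty)$ holds at most $a$ particles throughout $[0,1]$. Then $W_0\ge2^{-a}$ and $U\le n+a$, so $Z_0\ge2^{-a}e^{-n-a}$. By Markov's inequality,
\[
P\big(J_{-1,0}(1)\le a\big)\le(2e)^a\Big(\frac{e^2}8\Big)^n .
\]
Since $e^2<8$ and $n$ is arbitrary, this probability is zero for every $a$. That contradicts the finiteness of $J_{-1,0}(1)$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Let $d\ge2$ and suppose that \eqref{H} fails, for instance because there is a drift along two coordinate axes. Does the process exist for all times from every bounded initial configuration? By Proposition \ref{p:crit} only the growth bound for finite systems is missing, but neither of our two proofs of that bound extends to this case.
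\item Can a solution started from a bounded configuration fail to be tempered? If not, uniqueness from such configurations holds with no growth condition.
\item For initial laws whose moments are all finite, when can the factor $e^{Ct}$ in \eqref{moments} be replaced by a bound uniform in time? Such a bound for $k=3$ would give uniform integrability of the current on the hydrodynamic time scale.
\end{enumerate}

\end{document}
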